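# Sharp stability and error bounds for subdiffusion schemes of degree up to six on nonuniform meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lk scheme discretizes a Caputo derivative of order α by piecewise polynomial interpolation of degree k. On graded meshes, its stability theory has so far been limited to k ≤ 2. We prove stability and convergence of the full order k+1−α for all k ≤ 6 and all α ∈ (0,1), and show that the limit six cannot be raised. The results hold in Banach spaces. They include a pointwise bound for the discrete Green's function, pointwise-in-time error bounds for smooth and nonsmooth data, and discrete maximal regularity. For the L2 scheme we also treat rough meshes throughout the step-ratio window of Quan and Wu, and settle their two open questions on H¹ convergence.

## 1. Introduction

### 1.1 Setting

Fix α ∈ (0,1). In a complex Banach space X consider

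$$\partial^\alpha u+Au=f,\quad u(0)=u_0,\qquad \partial^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{u'(s)}{(t-s)^{\alpha}}\,ds. \tag{1}$$

The closed operator A is *of type* (ϑ,M), with 0 < ϑ ≤ π/3, if $\|(\lambda-A)^{-1}\|\le M/|\lambda|$ whenever λ ≠ 0 and |arg λ| ≥ ϑ. Nonnegative self-adjoint operators have this property for every ϑ > 0. So does the Dirichlet Laplacian on a bounded Lipschitz domain, in $L^s$ for 1 ≤ s < ∞ and in $C_0$.

For a mesh $0=t_0<\dots<t_N=T$ and j ≤ n, put

$$I_n=(t_{n-1},t_n],\quad \tau_n=|I_n|,\quad \rho_n=\tau_n/\tau_{n-1},\quad d_{nj}=t_n-t_{j-1},\quad m_{nj}=n-j+1 .$$

We study the schemes

$$(LU)_n+AU_n=f_n,\qquad U_0=u_0,\qquad (LU)_n=\partial^\alpha(\Pi_nU)(t_n), \tag{2}$$

where $f_n=f(t_n)$ and $\Pi_n$ is one of the following interpolants on $[0,t_n]$.

* **Lk** [3,4]. On $I_i$, interpolate at $t_{\max(i-k,0)},\dots,t_i$.
* **Forward L2** [1,2], for which we set k = 2. On $I_i$ with i < n, interpolate at $t_{i-1},t_i,t_{i+1}$. On $I_n$, use the preceding rule with k = 2.

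The consistency order is **q = k+1−α**. When $U_0=0$, we regard L as a lower triangular matrix. The discrete Green's function is $G=(L+A)^{-1}$, so that $U_n=\sum_{j\le n}G_{nj}f_j$.

### 1.2 Previous results

For L1 and other schemes with monotone coefficients, sharp results on nonuniform meshes are due to Stynes, O'Riordan and Gracia [5], Liao, McLean and Zhang [6], and Kopteva and Meng [7]. For L2 schemes the best results are these.

* Kopteva [8] proved sharp pointwise-in-time L² bounds for forward L2 on graded meshes. Kopteva and Wang [9] did so for backward L2. Their basic mesh condition is 1 ≤ ρₙ ≤ 1+ε with ε sufficiently small.
* Quan, Wang, Wang and Yang [10] proved an optimal global L² bound for forward L2 when 0.86 ≤ ρₙ ≤ 1.16.
* Quan and Wu [1] proved a coercivity inequality for forward L2 when 0.4573328 ≤ ρₙ ≤ 3.5615528. They deduced H¹ convergence of order (5−α)/2. They left open the sharp H¹ order and pointwise-in-time H¹ bounds.

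For k ≥ 3, I know of no stability theorem on graded meshes. Shi, Chen, Yan and Cao [11] analyse corrected Lk schemes, k ≤ 6, on uniform meshes. The paper [12] obtains a graded-mesh truncation error of order 4−α, with stability on uniform meshes. Discrete maximal regularity was proved on uniform meshes by Jin, Li and Zhou [13]. High order on graded meshes is available for a different class of methods, Runge–Kutta generalized convolution quadrature [14].

### 1.3 New results

We use two mesh conditions:

$$\text{(R)}\quad R^{-1}\le\rho_n\le R;\qquad\qquad \text{(Q)}\quad \tau_i\le\Lambda\,d_{nj}/m_{nj}\quad\text{for all } j\le i\le n .$$

Condition (Q) says that in any run of steps, the largest is at most Λ times the average. Neither condition requires monotone steps.

We work under either of two hypotheses.

**(H1)** The scheme is Lk with 1 ≤ k ≤ 6, or forward L2. The operator A is of type (ϑ,M). Condition (R) holds, and all but at most B ratios lie in the window $[e^{-\varepsilon},e^{\varepsilon}]$.

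**(H2)** The scheme is forward L2. The operator A is nonnegative and self-adjoint in a Hilbert space. Conditions (R) and (Q) hold, and all but at most B ratios lie in the window [0.4573328, 3.5615528].

In (H1), ϑ > 0 is a small constant depending only on the scheme and α. The small constant ε > 0 depends also on M and, in Theorem 3(b), on p. **Neither depends on R, B or Λ.** Constants C may depend on the fixed parameters in the hypotheses and statements. They do not otherwise depend on A or the mesh. In particular they are independent of N and, except in Theorem 2(c), of T.

**Theorem 1 (Green's function).** *Assume (H1) and (Q), or assume (H2). Then*

$$\|A^\beta G_{nj}\|\le C\,\tau_j\,(t_n-t_{j-1})^{\alpha(1-\beta)-1},\qquad 0\le\beta\le1,\quad 1\le j\le n\le N. \tag{3}$$

This is the bound satisfied by the continuous solution operator, integrated over $I_j$.

Call a mesh *r-graded*, r ≥ 1, if $c_0^{-1}\le\tau_n/(TN^{-r}n^{r-1})\le c_0$. Such a mesh satisfies (R). It also satisfies (Q), because at least half the indices in [j,n] are at least n/2.

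For the standard mesh $t_n=T(n/N)^r$, and for the modified graded meshes of [1,8], ρₙ is independent of N and tends to 1. These meshes therefore satisfy the mesh conditions of both hypotheses **for every r ≥ 1**.

For the error bounds, u is continuous on [0,T], satisfies (1) for t > 0, and has the usual regularity

$$u\in C^{k+1}((0,T];X),\qquad \|u^{(l)}(t)\|\le C_u\,t^{\sigma-l}\quad(l=1,\ k+1),\qquad 0<\sigma\le1. \tag{4}$$

Put $\mathcal E_n(\nu)=n^{-\min(\nu,q)}$ if ν ≠ q, and $\mathcal E_n(q)=n^{-q}(1+\log n)$. Write $e_n=u(t_n)-U_n$.

**Theorem 2 (graded meshes).** *Assume (H1) or (H2), on an r-graded mesh.*

*(a) Under (4), for 0 ≤ β < 1,*
$$\|A^\beta e_n\|\le C\,C_u\,t_n^{\sigma-\alpha\beta}\,\mathcal E_n\big(r(1+\sigma-\alpha)\big).$$

*(b) If f = 0 and u₀ ∈ X is arbitrary, the mild solution satisfies $\|e_n\|\le C\,\mathcal E_n(r)\,\|u_0\|$.*

*(c) Part (a) with β = 0 also holds for a globally Lipschitz nonlinearity f(t,u), with $f_n=f(t_n,U_n)$, provided the steps are sufficiently small.*

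For the typical value σ = α, the maximum error is thus $O(N^{-\min(r\alpha,\,k+1-\alpha)})$. For r > q, the final-time error is $O(N^{-(k+1-\alpha)})$, even for nonsmooth data. No starting corrections are needed.

This answers both questions of [1]. Take A = −Δ in L², k = 2 and σ = α. Part (a) gives the pointwise bound $\|\nabla e_n\|\le Ct_n^{\alpha/2}\mathcal E_n(r)$. If (4) holds in $H_0^1$, as in the experiments of [1], the same proof applied to $A^{1/2}u$ gives

$$\|\nabla e_n\|\le Ct_n^{\alpha}\,\mathcal E_n(r)\le CN^{-\min(r\alpha,\,3-\alpha)} .$$

This is the rate conjectured there.

**Theorem 3 (general meshes).** *Assume (H1), with no need for (Q), or assume (H2).*

*(a) Under (4), $\ \|e_n\|\le C\,C_u\max_{i\le n}t_i^{\sigma}(\tau_i/t_i)^{k+1-\alpha}$.*

*(b) Let 1 < p < ∞. Suppose that solutions of (1) with u₀ = 0 satisfy $\|Au\|_{L^p(0,T;X)}\le C_p\|f\|_{L^p(0,T;X)}$. Then solutions of (2) with U₀ = 0 satisfy*
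$$\sum_n\tau_n\big(\|(LU)_n\|^p+\|AU_n\|^p\big)\le C\sum_n\tau_n\|f_n\|^p .$$

**Theorem 4 (degree barrier).** *If k ≥ 7 and α is sufficiently close to 1, then (3) fails for Lk on the standard graded meshes, for every r ≥ 1, even when A = 0.*

The constants ε and ϑ are not explicit, and dependence on α is not tracked. Since (H2) includes (Q), it does not cover every mesh admitted in [10].

**Method.** We write the discrete solution exactly as the nodal values of a continuous solution with piecewise constant forcing g. The relation between the two forcings is f = Kg, where K decays away from the diagonal. We invert K by freezing the mesh under (H1), and by an energy argument under (H2). A Wiener-type lemma then gives pointwise bounds for K⁻¹. No discrete comparison principle is used.

## 2. Factorization

Throughout this section (R) holds. For t > 0 let

$$F(t)=\frac1{2\pi i}\int e^{\lambda t}\lambda^{-1}(\lambda^\alpha+A)^{-1}\,d\lambda, \tag{5}$$

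and let F(t) = 0 for t ≤ 0. The contour consists of the rays arg λ = ±2π/3, |λ| ≥ 1/t, joined by the arc through 1/t. The resolvent bound gives the standard estimates

$$\|F^{(l)}(t)\|+t^\alpha\|AF^{(l)}(t)\|\le C_l\,t^{\alpha-l},\qquad l\ge0. \tag{6}$$

Laplace transformation gives $(\partial^\alpha+A)F(t)=I$ for t > 0. Hence $v_j(t)=F(t-t_{j-1})-F(t-t_j)$ satisfies $(\partial^\alpha+A)v_j=\mathbf 1_{I_j}$. Define

$$S_{nj}=v_j(t_n),\qquad K=(L+A)S .$$

The entries of K are bounded operators. They are unchanged if the mesh is divided by τ and A is replaced by $\tau^\alpha A$, which has the same type.

Put $c_\alpha=\alpha/\Gamma(1-\alpha)$. If w is absolutely continuous, and Lipschitz just to the left of t, integration by parts gives

$$\partial^\alpha w(t)=\frac{w(t)-w(0)}{\Gamma(1-\alpha)t^\alpha}+c_\alpha\int_0^t\frac{w(t)-w(s)}{(t-s)^{1+\alpha}}\,ds. \tag{7}$$

The interpolant of the n-th unit vector is at most 1 on $I_n$ and at most 0 before $I_n$. So (7) gives $L_{nn}\ge\tau_n^{-\alpha}/\Gamma(1-\alpha)$, and (2) is uniquely solvable.

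By (7), the truncation error is

$$r_n[w]:=(Lw)_n-\partial^\alpha w(t_n)=c_\alpha\int_0^{t_n}\frac{(w-\Pi_nw)(s)}{(t_n-s)^{1+\alpha}}\,ds. \tag{8}$$

In particular, $K_{nj}=\delta_{nj}I+r_n[v_j]$.

For δ > 0 define lower triangular scalar matrices

$$\mathsf V^{(\delta)}_{nj}=\frac{\tau_j}{d_{nj}}\Big(\frac{\tau_n}{d_{nj}}\Big)^{\delta},\qquad \mathsf W^{(\delta)}_{nj}=\Big(\frac{\tau_j}{d_{nj}}\Big)^{1+\delta}.$$

We omit the superscript when δ = α. Since $t_n-t_i\ge c\,d_{ni}$ for i < n, formula (8) has the following consequence.

> **(T)** Suppose $\|w-\Pi_nw\|\le\tau_i^\alpha x_i$ on $I_i$ for each i ≤ n, with the additional factor $(t_n-s)/\tau_n$ on $I_n$. Then $\|r_n[w]\|\le C(\mathsf Wx)_n$.

**Lemma 1.** *With C depending only on the scheme, α, M and R,*

$$\|K_{nj}\|\le C(\mathsf W\mathsf V)_{nj},\qquad \|(v_j-\Pi_nv_j)(s)\|\le C\tau_n^{\alpha-1}(t_n-s)\,\mathsf V_{nj}\quad(s\in I_n).$$

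*Proof.* Let $\chi=v_j-\Pi_nv_j$. Let i′ ∈ {i, i+1} be the index of the last interpolation node used on $I_i$. By (R), the Lagrange basis functions on $I_i$ are O(1), and their derivatives are $O(1/\tau_i)$. We claim that $\|\chi\|\le C\tau_i^\alpha\mathsf V_{i'j}$ on $I_i$.

If i′ < j, then χ = 0 on $I_i$.

If 0 ≤ i′−j ≤ k+1, then $\mathsf V_{i'j}\ge c$ and $\|v_j\|\le C\tau_i^\alpha$ on $[0,t_{i'}]$, which proves the claim. When i = n, (6) also gives $\|\chi'\|\le C\tau_n^{\alpha-1}$ on the right half of $I_n$.

If i′−j > k+1, the nodes lie at distance at least $c\,d_{i'j}$ from $I_j$. On their convex hull, (6) gives $\|v_j''\|\le C\tau_jd_{i'j}^{\alpha-3}$. Interpolation reproduces affine functions, so on $I_i$

$$\|\chi\|+\tau_i\|\chi'\|\le C\tau_i^2\tau_jd_{i'j}^{\alpha-3}\le C\tau_i^\alpha\mathsf V_{i'j}.$$

The last step uses 2−α ≥ α.

Since χ(tₙ) = 0, these estimates give the second assertion. The first follows from (T) and $\mathsf W_{ni}\le C\mathsf W_{ni'}$. ∎

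Identify sequences with step functions on the cells $I_n$, extended by zero. Let $L^p_\gamma$ have the norm $\big\||t|^\gamma x\big\|_{L^p}$. We always take 1 < p < ∞ and 0 ≤ γ < 1−1/p.

**Lemma 2.** *The matrices $\mathsf V^{(\delta)}$ and $\mathsf W^{(\delta)}$ are bounded on $L^p_\gamma$, uniformly over all meshes.*

*Proof.* The Hardy–Littlewood maximal operator 𝓜 is bounded on $L^p_\gamma$ and on its dual [15]. For x ≥ 0 and τ > 0,

$$\int\tau^\delta\max(\tau,|t-s|)^{-1-\delta}x(s)\,ds\le C\,\mathcal Mx(t).$$

For $t\in I_n$ and $s\in I_j$ we have $d_{nj}\ge\max(\tau_n,\tau_j,|t-s|)$. Thus $\mathsf V^{(\delta)}x\le C\mathcal Mx$. Likewise $\int y\,\mathsf W^{(\delta)}x\le C\int x\,\mathcal My$ for all y ≥ 0, and duality finishes the proof. This is the classical argument for Marcinkiewicz integrals. ∎

## 3. A Wiener lemma adapted to the mesh

Assume (R) and (Q). For lower triangular matrices H with bounded operator entries, define

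$$\kappa_{nj}=\frac{\tau_j}{d_{nj}}\,m_{nj}^{-\alpha},\qquad \|H\|_\kappa=\max_{j\le n}\frac{\|H_{nj}\|}{\kappa_{nj}} .$$

Fix a ∈ [0,1]. Let $\|H\|_0$ be the operator norm for the norm $(\sum_n\tau_n^{2a}\|x_n\|^2)^{1/2}$. By (Q),

$$(\tau_n/\tau_j)^a\kappa_{nj}\le\Lambda m_{nj}^{-1-\alpha}. \tag{9}$$

Young's inequality therefore gives $\|H\|_0\le C\|H\|_\kappa$.

For j ≤ i ≤ n we have $d_{nj}\le d_{ni}+d_{ij}$ and $m_{nj}\le m_{ni}+m_{ij}$. With $\mu_i=\min(m_{ni},m_{ij})$, condition (Q) yields

$$\frac{\tau_id_{nj}}{d_{ni}d_{ij}}\le\frac{2\Lambda}{\mu_i},\qquad \kappa_{ni}\kappa_{ij}\le4\Lambda\,\mu_i^{-1-\alpha}\kappa_{nj}. \tag{10}$$

Hence $\|HH'\|_\kappa\le C\|H\|_\kappa\|H'\|_\kappa$. Since $\mathsf V,\mathsf W\le\Lambda^\alpha\kappa$, Lemma 1 gives

$$\|K\|_\kappa\le C. \tag{11}$$

The next lemma follows the ideas of Jaffard [16] and Sun [17].

**Lemma 3.** *Suppose H has a lower triangular inverse and $\|H\|_\kappa+\|H^{-1}\|_0\le C_0$. Then $\|H^{-1}\|_\kappa\le C(C_0,\alpha,R,\Lambda)$.*

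*Proof. Step 1: steps vary at most polynomially.* There is b = b(Λ) ≥ 1 such that

$$d_{nj}\le C\,m_{nj}^{\,b}\,\tau_i\qquad(j\le i\le n). \tag{12}$$

Indeed, take a run of m ≥ 4Λ steps containing step i. Remove ⌊m/(2Λ)⌋ ≥ m/(4Λ) steps from its ends, keeping step i. By (Q), at least half the length remains. After at most 1+4Λ log m repetitions, fewer than 4Λ steps remain. Their total length is at most $C\tau_i$ by (R). This proves (12).

It follows that every matrix Q satisfies

$$\|Q_{nj}\|\le(\tau_j/\tau_n)^a\|Q\|_0\le C\,m_{nj}^{2b+1}\|Q\|_0\,\kappa_{nj}. \tag{13}$$

*Step 2: an inequality for squares.* Put η = α/(4b+2). In each term $Q_{ni}Q_{ij}$ of $(Q^2)_{nj}$, consider the factor whose indices are closer. Bound it by the geometric mean, with weights η and 1−η, of (13) and its κ-bound. Use the κ-bound for the other factor. By (10) and $\sum_i\mu_i^{-1-\alpha/2}\le C$,

$$\|Q^2\|_\kappa\le C_1\|Q\|_\kappa^{2-\eta}\|Q\|_0^{\eta}. \tag{14}$$

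*Step 3: a banded approximate inverse.* The matrix $H(\theta)=(e^{i(n-j)\theta}H_{nj})$ is isometrically conjugate to H. By (9),

$$\|H(\theta)-H\|_0\le C\sum_{l\ge1}\min(2,l|\theta|)\,l^{-1-\alpha}\le C|\theta|^\alpha .$$

Hence $\|H(\theta)^{-1}-H^{-1}\|_0\le C|\theta|^\alpha$.

Average $H(\theta)^{-1}$ against a Fejér kernel of sufficiently large fixed order. This gives a matrix P of fixed bandwidth, with $\|P\|_0\le C_0$, such that Q = I−PH satisfies $\|Q\|_0\le\frac12$. By (13), $\|P\|_\kappa\le C$, and so $\|Q\|_\kappa\le C$.

*Step 4: conclusion.* Set $x_l=C_1^{1/(1-\eta)}2^{2^l}\|Q^{2^l}\|_\kappa$. Then (14) gives $x_{l+1}\le x_l^{2-\eta}$, so

$$\|Q^{2^l}\|_\kappa\le C\,x_0^{(2-\eta)^l}\,2^{-2^l}\longrightarrow0$$

uniformly in the mesh and in H. For a fixed large l, the Neumann series for $(I-Q^{2^l})^{-1}$ is therefore bounded in the κ-norm. Finally,

$$H^{-1}=(I+Q+\dots+Q^{2^l-1})(I-Q^{2^l})^{-1}P. \qquad ∎$$

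## 4. Uniform meshes

On the mesh of unit steps, $L_{nj}=\omega_{n-j}$ for j > k. By (7), $\omega_l=O(l^{-1-\alpha})$. Thus the symbol $\omega(\zeta)=\sum_l\omega_l\zeta^l$ is continuous on the closed unit disc.

Put ξ = 1−ζ, and let $D_m(\xi)=\sum_{i=1}^m\xi^i/i$ be the symbol of the m-step backward differentiation formula (BDF). By Newton's formula, the polynomial taking the values $\zeta^x$ at x = 0,…,k is

$$P(x)=1-\sum_{m=1}^k\gamma_m(x)\frac{\xi^m}{m},\qquad \gamma_m(x)=x\prod_{i=1}^{m-1}\Big(1-\frac xi\Big).$$

For Lk, formula (7) gives

$$\omega(\zeta)=c_\alpha\sum_{l\ge0}\int_0^1\frac{1-\zeta^lP(x)}{(l+x)^{1+\alpha}}\,dx. \tag{15}$$

For forward L2, replace $\zeta^lP(x)$ by $\zeta^{l-1}P(1+x)$ when l ≥ 1. In both cases ω(1) = 0.

**Lemma 4.** *For Lk with k ≤ 6, and for forward L2, we have ω(ζ) ∉ (−∞,0] whenever |ζ| ≤ 1 and ζ ≠ 1.*

*Proof.* First let $\zeta=e^{-i\theta}$ with 0 < θ < π, so that Im ξ > 0. We show that Im ω(ζ) > 0.

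The function $t^{-1-\alpha}$ is the Laplace transform of a positive function. Hence $\sum_l\zeta^l(l+x)^{-1-\alpha}$ is a positive mixture of the numbers

$$\frac1{1-\varrho\zeta}=\frac{(1-\varrho)+\varrho\bar\xi}{|1-\varrho\zeta|^2},\qquad 0<\varrho<1 .$$

For Lk it therefore suffices to prove, for 0 < x < 1, that

$$-\operatorname{Im}P(x)>0,\qquad -\operatorname{Im}\big(P(x)\bar\xi\big)>0. \tag{16}$$

Since $\gamma_1>\dots>\gamma_k>0$, summation by parts writes 1−P as a positive combination of $D_1,\dots,D_k$. Moreover,

$$-\operatorname{Im}(P\bar\xi)=\operatorname{Im}\xi+|\xi|^2\operatorname{Im}\frac{1-P}{\xi}.$$

So it is enough to show that $\operatorname{Im}D_m>0$ and $\operatorname{Im}(D_m/\xi)\ge0$ for m ≤ 6.

Let $y=|\xi|^2=\xi+\bar\xi>0$. Then ξ² = yξ−y. For i = 1,…,6, the quotients $\operatorname{Im}\xi^i/\operatorname{Im}\xi$ are therefore

$$1,\quad y,\quad y^2-y,\quad y^3-2y^2,\quad y^4-3y^3+y^2,\quad y^5-4y^4+3y^3 .$$

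Summing gives the following table.

| m | $60\operatorname{Im}D_m/\operatorname{Im}\xi$ | $60\operatorname{Im}(D_m/\xi)/\operatorname{Im}\xi$ |
|---|---|---|
| 1 | $60$ | $0$ |
| 2 | $60+30y$ | $30$ |
| 3 | $60+10y+20y^2$ | $30+20y$ |
| 4 | $60+5y(3y^2-2y+2)$ | $30+5y+15y^2$ |
| 5 | $60+12y^2(y-1)^2+y(3y^2-10y+10)$ | $30+y(12y^2-9y+5)$ |
| 6 | $y(y-2)^2(10y^2+12y+17)+(22y^2-58y+60)$ | $10y^2(y-1)^2+2y(y-3)^2+(3y^2-13y+30)$ |

Every trinomial in parentheses has negative discriminant. This proves (16).

For forward L2, put c = x(1−x)/2 and $\tilde P=1-x\xi+yc$. Since ξ² = −yζ, the interpolant equals $\zeta^l\tilde P$ for l ≥ 1 and $\tilde P-yc\,\xi$ for l = 0. The function $\tilde P$ satisfies (16), because

$$-\operatorname{Im}\tilde P=x\operatorname{Im}\xi,\qquad -\operatorname{Im}(\tilde P\bar\xi)=(1+yc)\operatorname{Im}\xi .$$

The additional term at l = 0 increases Im ω. So again Im ω > 0.

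In all cases, Im ω vanishes on [−1,1] and is positive on the open lower semicircle. By the maximum principle it is positive in the lower half-disc. By symmetry it is negative in the upper half-disc. The Cauchy–Riemann equations then give ω′ ≤ 0 on (−1,1). Since ω is analytic and nonconstant, and ω(1) = 0, we get ω > 0 on [−1,1). ∎

Write $F_z$ for (5) with A replaced by the scalar z. Put

$$s_l(z)=F_z(l+1)-F_z(l),\qquad h_l(z)=\sum_{i=0}^l\omega_{l-i}s_i(z)+z\,s_l(z).$$

On a uniform mesh of step τ, we have $K_{nj}=h_{n-j}(\tau^\alpha A)$ for j > k.

**Lemma 5.** *For each scheme in Lemma 4 there is ϑ > 0 with the following property. If A is of type (ϑ,M), the sequence $(h_l(A))$ has a convolution inverse $(\varphi_l(A))$, and $\|\varphi_l(A)\|\le C(1+l)^{-1-\alpha}$. The constant depends only on the scheme, α and M.*

*Proof.* Scalars with |arg z| ≤ π/4 are operators of type (π/3,4). Thus (11) gives $|h_l(z)|\le C(1+l)^{-1-\alpha}$ in this sector. From (5),

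$$|F_z(t)-F_0(t)|\le C|z|t^{2\alpha},\qquad |zF_z(t)-1|\le C|z|^{-1}t^{-\alpha}.$$

Hence $|h_l(z)-h_l(0)|\le C|z|(1+l)^2$ for |z| ≤ 1, and $|h_l(z)-\delta_{l0}|\le C/|z|$ for |z| ≥ 1. Put h(∞) = (1,0,0,…). Taking geometric means with the decay bound, we obtain in these two ranges

$$\|h(z)-h(0)\|_{\ell^1}\le C|z|^{\alpha/8},\qquad \|h(z)-h(\infty)\|_{\ell^1}\le C|z|^{-\alpha/8}. \tag{17}$$

Thus h maps the closed sector, compactified at ∞, continuously into the convolution algebra $\ell^1(\mathbb N_0)$. It is holomorphic in the interior.

Now let z ≥ 0. The generating function of h(z) is

$$\hat h(\zeta)=(\omega(\zeta)+z)\,\hat s(\zeta),\qquad \hat s(\zeta)=\sum_l s_l\zeta^l.$$

The function $F_z'(t)=t^{\alpha-1}E_{\alpha,\alpha}(-zt^\alpha)$ is positive and strictly decreases to zero, by complete monotonicity of the Mittag-Leffler function [18]. The same holds for $s_l$. Therefore

$$(1-\zeta)\hat s(\zeta)=\sum_{l\ge1}(s_{l-1}-s_l)(1-\zeta^l)$$

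has positive real part for |ζ| ≤ 1, ζ ≠ 1. By Lemma 4, $\hat h\ne0$ there. For z > 0 we have $\hat s(1)=1/z$, so $\hat h(1)=1$. By continuity this holds also for z = 0.

Wiener's theorem shows that h(z) is invertible in $\ell^1(\mathbb N_0)$ for all z ∈ [0,∞]. Invertibility is an open condition. By compactness, there is ϑ ∈ (0,π/8] such that the inverse φ(z) exists and is bounded for |arg z| ≤ 2ϑ. It is holomorphic in the interior and also satisfies (17). Hence

$$\varphi(z)=\varphi(\infty)+\frac{\varphi(0)-\varphi(\infty)}{1+z}+\psi(z),\qquad \|\psi(z)\|_{\ell^1}\le C\min(|z|,|z|^{-1})^{\alpha/8}.$$

Apply the Dunford calculus for functions of this form, which is multiplicative [19, §2.3]. By Fubini's theorem it maps $F_z(t)$ to F(t) and $zF_z(t)$ to AF(t). So $(\varphi_l(A))$ is the required inverse. Integrating $\psi_l(z)(z-A)^{-1}$ along arg z = ±3ϑ/2 gives $\sum_l\|\varphi_l(A)\|\le C$.

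Finally, apply Lemma 3 and (11) to the Toeplitz matrices $(h_{n-j}(A))$ on uniform meshes of arbitrary length. This gives the stated decay. ∎

**Proof of Theorem 4.** As α → 1, we have $c_\alpha\to0$, and the measure $c_\alpha x^{-\alpha}dx$ on (0,1) tends to the unit mass at 0. Hence (15) tends to $D_k(1-\zeta)$ uniformly on the closed disc.

For k ≥ 7, BDFk violates the root condition [20]. The polynomial $D_k$ has no multiple zeros: the zeros of $D_k'$ satisfy |ξ| = 1, where $D_k\ne0$ because its coefficients are positive and strictly decreasing. Thus $D_k(1-\zeta)$ has a zero in |ζ| < 1. By Hurwitz's theorem, so does ω when α is close to 1.

The Taylor coefficients of 1/ω are then unbounded. On a standard graded mesh with A = 0, the quantity $\tau_j^{-\alpha}G_{j+l,j}$ tends to the l-th coefficient as j → ∞, because the step ratios tend to 1. But (3) would bound it independently of j and l. ∎

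## 5. Inverting K on nonuniform meshes

**Proposition 6.** *Fix p and γ, and let ε depend on them. Under (H1) or (H2), the matrix K⁻¹ is uniformly bounded on $L^p_\gamma$. If (Q) holds, then also $\|K^{-1}\|_\kappa\le C$.*

*Proof.* We first bound K⁻¹ on $L^p_\gamma$ under (H1), and in the norm $|x|=(\sum_n\tau_n^\alpha\|x_n\|^2)^{1/2}$ under (H2). The matrices 𝖵 and 𝖶 are bounded in these norms, by Lemma 2 and (9) respectively.

**Step 1: removing the exceptional ratios.** The diagonal entries $K_{nn}=(L_{nn}+A)F(\tau_n)$ have the uniformly bounded inverses

$$\varphi_0(\tau_n^\alpha A)\,(\omega_0\tau_n^{-\alpha}+A)(L_{nn}+A)^{-1}.$$

In particular K is invertible.

Call n *regular* if n > k and $\rho_{n-k+1},\dots,\rho_n$ lie in the window. At most k(B+1) indices are irregular. Partition the indices into irregular singletons and maximal runs of regular indices. Let D be the corresponding block diagonal part of K.

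The matrix K−D is bounded by Lemma 1. The matrix D⁻¹(K−D) is nilpotent of order at most 2k(B+1)+1. By a finite Neumann series, it suffices to bound $K_J^{-1}$ for each regular run $J=[n_0,n_1]$.

The block $K_J$ is the trailing block of K for the auxiliary mesh with steps $\tau_{n_0-k},\dots,\tau_{n_1}$. All ratios of this auxiliary mesh lie in the window.

**Step 2: hypothesis (H1).** Take an integer m ≥ 3 and ε ≤ 1/m. Lemma 1 applies to the auxiliary mesh with R = 2. Constants in this step are therefore independent of R and B. They are also independent of m.

For i,n ∈ J, define

$$P_{ni}=\varphi_{n-i}(\tau_n^\alpha A)\ \text{ if }0\le n-i<m,\qquad P_{ni}=0\ \text{ otherwise}.$$

Any m consecutive steps in J agree within a factor e. So Lemma 5 gives $\|P_{ni}\|\le C\mathsf V_{ni}$. Put $Q=PK_J-I$.

Suppose n−j ≥ m. Then $\|Q_{nj}\|\le C(\mathsf V\mathsf W\mathsf V)_{nj}$. In each product $\mathsf V_{ni}\mathsf W_{il}\mathsf V_{lj}$, one factor has indices at least m/3 apart. For that factor, each of the two end steps is at most 3e/m times the length of the run. Consequently,

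$$\|Q_{nj}\|\le Cm^{-\alpha/2}\big(\mathsf V^{(\alpha/2)}\mathsf W^{(\alpha/2)}\mathsf V^{(\alpha/2)}\big)_{nj}. \tag{18}$$

Suppose instead that n−j < m. Then

$$Q_{nj}=\sum_{i=j}^n\varphi_{n-i}(\tau_n^\alpha A)\big[K_{ij}-h_{i-j}(\tau_n^\alpha A)\big].$$

Rescale so that τₙ = 1. The entries $K_{ij}=\sum_{l=j}^iL_{il}S_{lj}+AS_{ij}$ in this sum involve at most m+k steps, all of which tend to 1 as ε → 0. The scalars $L_{il}$ depend continuously on these steps. By (6), F and AF are uniformly Lipschitz on [½,∞).

For fixed m, the brackets therefore tend to zero as ε → 0, uniformly in n, the mesh, and A of type (ϑ,M). The matrix product in (18) is at least $\mathsf V_{nj}\ge cm^{-1-\alpha}$. So (18) holds in this case too, once ε is small.

By Lemma 2, we can choose first m and then ε so that Q has norm at most ½ on $L^p_\gamma$. Then $K_J^{-1}=(I+Q)^{-1}P$ is uniformly bounded.

**Step 3: hypothesis (H2).** Work on the auxiliary mesh, which inherits (Q). Write $\delta_nU=U_n-U_{n-1}$. Quan and Wu [1, Corollary 3.3] proved that, when all ratios lie in the window of (H2),

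$$\operatorname{Re}\sum_n\langle(LU)_n,\delta_nU\rangle\ge c(\alpha)\sum_n\tau_n^{-\alpha}\|\delta_nU\|^2. \tag{19}$$

This is an inequality for a real matrix, so it holds in any Hilbert space.

Let f = Kg. We must prove that |g| ≤ C|f|. By density we may assume $g_j\in D(A)$. Put $v=\sum_jv_jg_j$ and $U_n=v(t_n)$. Then

$$(L+A)U=f,\qquad (\partial^\alpha+A)v=g .$$

Test the first equation with $\delta_nU$. Since $\operatorname{Re}\sum_n\langle AU_n,\delta_nU\rangle\ge0$, inequality (19) gives

$$\sum_n\tau_n^{-\alpha}\|\delta_nU\|^2\le C|f|^2 .$$

Test the second equation with v′. Since g is piecewise constant and $\operatorname{Re}\int\langle Av,v'\rangle\ge0$,

$$\operatorname{Re}\int\langle\partial^\alpha v,v'\rangle\,dt\le\operatorname{Re}\sum_n\langle g_n,\delta_nU\rangle\le C|g||f|. \tag{20}$$

Extend v by constants to ℝ. The left side of (20) equals

$$\frac1{2\Gamma(1-\alpha)}\iint\frac{\langle v'(a),v'(b)\rangle}{|a-b|^\alpha}\,da\,db=\frac{\alpha(1+\alpha)}{2\Gamma(1-\alpha)}\iint_{s<t}\frac{\|v(t)-v(s)\|^2}{(t-s)^{2+\alpha}}\,ds\,dt .$$

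To verify the equality, write $v(t)-v(s)=\int_s^tv'$ and apply Fubini's theorem. Absolute convergence follows from (6).

Let $o_n$ be the oscillation of v on $I_n$. The embedding $H^{(1+\alpha)/2}(0,1)\subset C[0,1]$, rescaled to each cell, now gives

$$\sum_n\tau_n^{-\alpha}o_n^2\le C|g||f|. \tag{21}$$

Finally, $f_n-g_n=r_n[v]$. Split (8) at $t_n-\eta\tau_n$, where 0 < η < 1. To the right of this point use the second bound of Lemma 1. To the left use

$$\|v-\Pi_nv\|\le C\sum_{|l-i|\le k,\ l\le n}o_l\quad\text{on }I_i .$$

The result is

$$\|f_n-g_n\|\le C\eta^{1-\alpha}\sum_j\mathsf V_{nj}\|g_j\|+C\eta^{-\alpha}\sum_j\mathsf W_{nj}\tau_j^{-\alpha}o_j .$$

Together with (21), this gives

$$|g|\le|f|+C\eta^{1-\alpha}|g|+C\eta^{-\alpha}|g|^{1/2}|f|^{1/2}.$$

A small fixed η yields |g| ≤ C|f|.

**Step 4: pointwise bounds.** Under (Q), apply Lemma 3 and (11). In case (H1), take a = ½ and use Step 2 with (p,γ) = (2,0). In case (H2), take a = α/2. This gives $\|K^{-1}\|_\kappa\le C$.

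By (12), $\kappa\le C\mathsf V^{(\alpha/b)}$. So Lemma 2 gives the $L^p_\gamma$ bound under (H2) as well. ∎

## 6. Proofs of Theorems 1–3

We use $G=SK^{-1}$ throughout.

**Proof of Theorem 1.** By (6) and (R), $\|A^\beta S_{ni}\|\le C\tau_id_{ni}^{\alpha(1-\beta)-1}$ for β = 0 and β = 1. Proposition 6 and (10) give

$$\|A^\beta G_{nj}\|\le Cd_{nj}^{\alpha(1-\beta)}\sum_{i=j}^n\frac{\tau_i\tau_j}{d_{ni}d_{ij}}\,m_{ij}^{-\alpha}\le C\tau_jd_{nj}^{\alpha(1-\beta)-1}\sum_{i=j}^n\mu_i^{-1-\alpha}.$$

The last sum is bounded. The moment inequality $\|A^\beta x\|\le C\|x\|^{1-\beta}\|Ax\|^\beta$ gives the remaining values of β. ∎

**The truncation error.** The error satisfies e = G r[u]. Normalize $C_u=1$. On $I_i$,

$$\|u-\Pi_nu\|\le Ct_i^\sigma(\tau_i/t_i)^{k+1},$$

with the additional factor $(t_n-s)/\tau_n$ when i = n. For i > k+1 this is the Lagrange remainder estimate, since all nodes are comparable to $t_i$. For i ≤ k+1 we have $\tau_i\ge ct_i$, and we use $\|u(t)-u_0\|\le Ct^\sigma$, together with the bound on u′ in the right half of $I_n$. By (T),

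$$\|r_n[u]\|\le C\sum_{i\le n}\mathsf W_{ni}\,t_i^{\sigma-\alpha}(\tau_i/t_i)^q. \tag{22}$$

The same argument bounds the integral in (8) when σ = 0, provided u is bounded.

**Proof of Theorem 3.** (a) Truncate the mesh at tₙ, and let E be the maximum in the statement. Take p = 2/α and γ = ½. Put $g=K^{-1}r[u]$. By (22), Lemma 2 and Proposition 6,

$$\|g\|_{L^p_\gamma}\le CE\,\|s^{1/2-\alpha}\|_{L^p(0,t_n)}\le CE\,t_n^{(1-\alpha)/2}.$$

Since e = Sg, (6) and Hölder's inequality with p′ = 2/(2−α) give

$$\|e_n\|\le C\big\|(t_n-s)^{\alpha-1}s^{-1/2}\big\|_{L^{p'}(0,t_n)}\|g\|_{L^p_\gamma}\le Ct_n^{(\alpha-1)/2}\|g\|_{L^p_\gamma}\le CE .$$

(b) Put $g=K^{-1}f$ and $v=\sum_jv_jg_j$, so that $U_n=v(t_n)$. For $t\in I_n$ we claim that

$$\|Av_j(t_n)-Av_j(t)\|\le C\mathsf V_{nj}.$$

For n−j ≤ 1, this follows from $\|AF\|\le C$. For n−j ≥ 2, (6) bounds the difference by $C\tau_n\tau_jd_{nj}^{-2}\le C\mathsf V_{nj}$.

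Lemma 2, continuous maximal regularity and Proposition 6 now give

$$\|AU\|_{L^p}\le\|Av\|_{L^p}+C\|g\|_{L^p}\le C\|g\|_{L^p}\le C\|f\|_{L^p}.$$

The bound on LU follows from (2). ∎

**Proof of Theorem 2.** On an r-graded mesh, $t_i\asymp T(i/N)^r$ and $\tau_i\asymp t_i/i$. Also $d_{ni}\asymp t_n$ for i ≤ n/2. Put

$$\mu=\min(r(1+\sigma),q),\qquad \nu=r(1+\sigma-\alpha).$$

Splitting (22) at n/2 gives

$$\|r_n[u]\|\le Ct_n^{\sigma-\alpha}\Big(n^{-q}+\sum_{i\le n/2}(i/n)^{r(1+\sigma)}i^{-q-1-\alpha}\Big)\le Ct_n^{\sigma-\alpha}n^{-\mu}. \tag{23}$$

Either μ = q or ν < μ < q. In both cases $n^{-\mu}\le\mathcal E_n(\nu)$, and

$$\sum_{j\le n}\tau_j\|r_j[u]\|\le Ct_n^{1+\sigma-\alpha}n^{-\nu}\sum_{j\le n}j^{\nu-\mu-1}\le Ct_n^{1+\sigma-\alpha}\mathcal E_n(\nu). \tag{24}$$

(a) By Theorem 1,

$$\|A^\beta e_n\|\le C\sum_j\tau_jd_{nj}^{\alpha(1-\beta)-1}\|r_j[u]\|.$$

For j ≤ n/2, use (24). For j > n/2, use (23) and $\sum_j\tau_jd_{nj}^{\alpha(1-\beta)-1}\le Ct_n^{\alpha(1-\beta)}$. Each part is at most $Ct_n^{\sigma-\alpha\beta}\mathcal E_n(\nu)$.

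(b) Normalize ‖u₀‖ = 1. Put $y(t)=F(t)u_0$, and let Y solve $(L+A)Y=u_0$ with Y₀ = 0. Then $u=u_0-Ay$ and $U=u_0-AY$. Therefore

$$e_n=-\sum_{j\le n/2}AG_{nj}\,r_j[y]-\sum_{j>n/2}G_{nj}\,r_j[Ay],$$

where $r_j[Ay]$ denotes the integral in (8). We have used that A is closed and commutes with $G_{nj}$.

By (6), the truncation estimates apply to y with σ = α and to Ay with σ = 0. By (3) and (24), the first sum has norm at most $C\mathcal E_n(r)$. By (3) and (23), the second has norm at most $Cn^{-\min(r,q)}$.

(c) For small steps, each nonlinear equation is uniquely solvable by contraction. Put $\mathsf Z_{nj}=\tau_jd_{nj}^{\alpha-1}$, $x_n=\|e_n\|$ and $y_n=\|r_n[u]\|$. Theorem 1 gives, componentwise,

$$x\le C\mathsf Zy+C_0\mathsf Zx. \tag{25}$$

Let $\tilde{\mathsf Z}_{nj}=e^{\lambda(t_n-t_j)}\mathsf Z_{nj}$, and suppose $\lambda\max_n\tau_n\le1$. Using $d_{nj}^{1-\alpha}\le d_{ni}^{1-\alpha}+d_{ij}^{1-\alpha}$ and comparing sums with integrals, we get

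$$(\mathsf Z\tilde{\mathsf Z})_{nj}\le C\tilde{\mathsf Z}_{nj}\int_{t_{j-1}}^{t_n}\big[(t_n-s)^{\alpha-1}+(s-t_{j-1})^{\alpha-1}\big]e^{-\lambda(t_n-s)}\,ds\le C\lambda^{-\alpha}\tilde{\mathsf Z}_{nj}.$$

Fix λ so that $C_0\mathsf Z\tilde{\mathsf Z}\le\frac12\tilde{\mathsf Z}$. Iterating (25) gives $x\le C\tilde{\mathsf Z}y\le Ce^{\lambda T}\mathsf Zy$. The quantity $\mathsf Zy$ was estimated in part (a). ∎
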